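\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\LL}{\mathfrak L}
\DeclareMathOperator{\Ran}{Ran}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\title{A short proof of the structure theorem for Rochberg spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Castillo, Gonz\'alez and Pino on the basic sequences, operators and complemented subspaces of the Rochberg spaces $\Z_n$, by treating $\Z_n$ as a module over $\C[t]/(t^n)$.
\end{abstract}

\maketitle

\section{Introduction}

The spaces $\Z_n$ arise when Rochberg's construction \cite{R} is applied to the couple $(\ell_\infty,\ell_1)$ at $1/2$. The first is $\ell_2$ and the second is the Kalton--Peck space $Z_2$ \cite{KP}. Castillo, Gonz\'alez and Pino \cite{CGP} extended much of the theory of $Z_2$ to every $n$. By their structure theorem we mean the following nine assertions, all of which are proved here. We write $f_d$ for an Orlicz function equal to $s^2|\log s|^{2(d-1)}$ near $0$.

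\begin{enumerate}
\item The spaces $\Z_n$ and $\Z_n^*$ are isomorphic (Proposition \ref{dual}).
\item Each normalized basic sequence in $\Z_n$ has a subsequence equivalent to the unit vector basis of $\ell_{f_d}$ for some $1\le d\le n$. These $n$ bases are pairwise inequivalent, and up to equivalence they are precisely the symmetric basic sequences of $\Z_n$ (Theorem \ref{types}).
\item For $n>1$, no infinite dimensional complemented subspace of $\Z_n$, and no space containing $\Z_n$ complementably, has Gordon--Lewis local unconditional structure or is isomorphic to a Banach lattice (Corollary \ref{lattice}).
\item An operator $T:\Z_n\to X$ that is not strictly singular is bounded below on a complemented copy $E$ of $\Z_n$. When $X=\Z_n$, the image $T[E]$ is complemented too (Proposition \ref{fix} and Corollary \ref{factor}).
\item The strictly singular operators on $\Z_n$ are the same as the strictly cosingular ones, and they form the largest proper ideal of $\LL(\Z_n)$ (Theorem \ref{ideal}).
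\item Any product of $n$ strictly singular operators on $\Z_n$ is compact, and $n$ cannot be replaced by $n-1$ (Theorem \ref{product}).
\item All subspaces of $\Z_n$ isomorphic to $\Z_n$ are complemented (Theorem \ref{compl}).
\item An isomorphism between two such subspaces of infinite codimension extends to an automorphism of $\Z_n$ (Proposition \ref{auto}).
\item If an operator on $\Z_{2n}$ induces $T$ on the subspace and $S$ on the quotient in $0\to\Z_n\to\Z_{2n}\to\Z_n\to0$, then $T-S$ is strictly singular (Theorem \ref{diag}). In \cite{CGP}, $T$ and $S$ are assumed upper triangular; this will not be needed.
\end{enumerate}

The proof in \cite{CGP} takes the case $n=2$ of several assertions as known. It also uses the strict singularity of the quotient maps \cite{CCK}, results on block operators from \cite{CF,CCGP}, an argument from \cite{CCFG} and a theorem of Casazza and Kalton \cite{CK}. We assume none of these. Apart from the identity $(\ell_\infty,\ell_1)_{1/2}=\ell_2$, we use only textbook facts about bases, Fredholm operators and local unconditional structure.

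Two observations shorten the argument. First, \emph{every} bounded sequence of disjoint blocks defines a module map on $\Z_n$ (Lemma \ref{block}). This puts weakly null sequences into a normal form in one step. Second, if $N$ is multiplication by $t$, then every operator commutes with $N^{n-1}$ modulo compact operators (Theorem \ref{central}). Assertions (7) and (9) follow from this in a few lines, and (5) and (8) are then formal.

The use of block operators and of an involution $T\mapsto T^+$ goes back to Kalton and Swanson \cite{KS} and Kalton \cite{K}; see \cite{CCGP,CGP2} for later developments. Other credits accompany the individual statements. The appendix of \cite{CGP}, on commutators for general interpolation scales, is a separate topic and is not treated here.

\section{Preliminaries on the spaces $\Z_n$}

Scalars are complex and subspaces are closed. The symbols $\lesssim$ and $\approx$ hide constants that depend only on $n$.

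Let $\mathcal C$ be the Calder\'on space of bounded continuous functions $F:\{|\operatorname{Re}t|\le1\}\to\ell_\infty$ that are holomorphic in the open strip and satisfy
$$\|F\|=\sup_{s\in\mathbb R}\max\{\|F(-1+is)\|_\infty,\ \|F(1+is)\|_1\}<\infty.$$
The space $\Z_n$ consists of the Taylor polynomials $x=\sum_{j<n}t^j\Delta_jx$ at $0$ of these functions, with the quotient norm. The variable in \cite{CGP} is $z=(1+t)/2$, which merely multiplies $\Delta_jx$ by $2^j$. Classically $\Z_1=\ell_2$ \cite{BL}.

We view $x$ as a sequence $(x(i))_i$ in the ring $R=\C[t]/(t^n)$, and write $e_k$ for the unit vectors. For $r\in R$, let $|r|$ be the sum of the moduli of its coefficients. The following facts are read off from $\mathcal C$.
\begin{itemize}
\item Multiplication by a scalar sequence $c$ has norm at most $\|c\|_\infty$. In particular, the norm of $x$ can be computed using functions with the same support as $x$.
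\item Injective relabellings of the coordinates are isometries. Hence $\Z_n\simeq\Z_n\oplus\Z_n$.
\item For a finitely supported scalar sequence $b$, with powers taken on its support,
\begin{equation}\label{power}
b\ge0,\quad \|b\|_2=1\quad\Longrightarrow\quad\|b^{1+t}\|\le1.
\end{equation}
\end{itemize}

We recall the exact sequences of \cite{R,CCK}. The function $\varphi(t)=\tan(\pi t/4)$ maps the strip conformally onto the unit disc, and $\varphi(0)=0$. So multiplication by $\varphi^j$ is an isometry of $\mathcal C$ onto the subspace of functions vanishing to order at least $j$ at $0$. Each $r\in R$ is a polynomial in $\varphi$ modulo $t^n$, whence $\|rx\|\lesssim|r|\,\|x\|$. Since $\varphi/t$ is a unit of $R$, we obtain exact sequences
$$\xymatrix{0\ar[r]&\Z_d\ar[r]^{\imath_{d,n}}&\Z_n\ar[r]^-{\pi_{n,n-d}}&\Z_{n-d}\ar[r]&0,}$$
where $\imath_{d,n}x=t^{n-d}x$ and $\pi_{n,n-d}$ is truncation. By induction, $\Z_n$ is reflexive and its finitely supported elements are dense. Hence the projections onto the first $m$ coordinates converge strongly to $I$, and a bounded sequence is weakly null exactly when it is coordinatewise null.

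Throughout the paper,
$$Nx=tx,\qquad Q=N^{n-1},\qquad H=\ker N.$$
From $N^{n-d}=\imath_{d,n}\pi_{n,d}$ we get
\begin{equation}\label{exact}
\Ran N^{n-d}=\ker N^d,\qquad H=\Ran Q,\qquad \|Qx\|\approx\|\Delta_0x\|_2 .
\end{equation}
In particular, $(Qe_k)$ is a basis of $H$ equivalent to that of $\ell_2$.

Recall that $\Phi_+$ is the class of operators with closed range and finite dimensional kernel. For an operator $T$ on a reflexive space, the following are equivalent (see \cite[Proposition 2.c.4]{LT}): $T\notin\Phi_+$; $T$ is compact on some infinite dimensional subspace; $Tx_k\to0$ for some normalized weakly null sequence $(x_k)$.

\section{Duality and block operators}

\subsection{Duality}
The pairing below is a Hermitian form of the one found in \cite{CCC}. We keep all of its Taylor coefficients. For $r\in R$ put $r^\sharp(t)=\overline{r(-\bar t)}$, and for finitely supported $x,y$ set
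$$[x,y]=\sum_i x(i)\,y(i)^\sharp\in R .$$
Let $F,G\in\mathcal C$ be finitely supported representatives of $x,y$. The bounded holomorphic function $\sum_iF_i(t)\overline{G_i(-\bar t)}$ has modulus at most $\|F\|\|G\|$ on both boundary lines, and hence on the strip. By Cauchy's estimates, each coefficient of $[x,y]$ has modulus at most $\|x\|\|y\|$. So $[\cdot,\cdot]$ extends continuously to $\Z_n\times\Z_n$.

Let $\omega(x,y)=\omega_n(x,y)$ be the coefficient of $t^{n-1}$ in $[x,y]$. Then
\begin{equation}\label{omega}
\omega(y,x)=(-1)^{n-1}\overline{\omega(x,y)},\qquad \omega(Qx,y)=\langle\Delta_0x,\Delta_0y\rangle ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the inner product of $\ell_2$.

\begin{prop}\label{dual}
The map $Dy=\omega(\cdot,y)$ is a conjugate-linear isomorphism of $\Z_n$ onto $\Z_n^*$. Consequently $\Z_n\simeq\Z_n^*$.
\end{prop}

\begin{proof}
Testing against the vectors $t^je_i$ shows that $D$ is injective. We prove surjectivity by induction, the case $n=1$ being clear. Let $f\in\Z_n^*$. Since $\omega_n(\imath_{n-1,n}x,y)=\omega_{n-1}(x,\pi_{n,n-1}y)$, there is $y$ such that $f-Dy$ vanishes on $\imath_{n-1,n}[\Z_{n-1}]=\ker\Delta_0$. Thus $f-Dy=\langle\Delta_0\,\cdot\,,u\rangle$ for some $u\in\ell_2$. By \eqref{omega}, this functional is $\pm D(t^{n-1}u)$.

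Conjugation of the coefficients is an isometry of $\Z_n$, induced by $F\mapsto\overline{F(\bar t)}$. Composing it with $D$ gives a linear isomorphism, which is that of \cite{CGP} up to a constant factor.
\end{proof}

For $T\in\LL(\Z_n)$ put $T^+=D^{-1}T^*D$. By \eqref{omega},
$$\omega(T^+x,y)=\omega(x,Ty),\qquad T^{++}=T,\qquad (ST)^+=T^+S^+.$$

\subsection{Block operators}
The block operators of \cite{KS,CF,CCGP} are built from normalized blocks of $\ell_2$. Their construction through analytic functions is found in \cite{CF}, and for other derived spaces in \cite{S}. We allow arbitrary blocks of $\Z_n$.

\begin{lemma}\label{block}
Let $(x_k)$ be a bounded sequence of disjointly and finitely supported elements of $\Z_n$. Then $Ba=\sum_ka(k)x_k$ defines a bounded operator on $\Z_n$, with $Be_k=x_k$ and $BN=NB$. If $\inf_k\|\Delta_0x_k\|_2>0$, then $B$ is left invertible.
\end{lemma}

We call $B$ the \emph{block operator} of $(x_k)$.

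\begin{proof}
Let $a$ be finitely supported. Represent $a$ by $G\in\mathcal C$ and $x_k$ by $F^k\in\mathcal C$, without enlarging supports. Then $\sum_kG_kF^k$ represents $Ba$, and its norm is at most $\|G\|\sup_k\|F^k\|$. On the $\ell_1$ line this is the triangle inequality, and on the $\ell_\infty$ line it is disjointness. Hence $\|B\|\le\sup_k\|x_k\|$. Clearly $B$ is $R$-linear.

Put $r_k=[x_k,x_k]$, and let $M$ be the block operator of $(r_ke_k)$. By disjointness $[Ba,Ba']=[Ma,a']$, so $B^+B=M$. The constant term of $r_k$ is $\|\Delta_0x_k\|_2^2$. If these terms are bounded away from $0$, then $(r_k^{-1})$ is bounded in $R$, and the block operator of $(r_k^{-1}e_k)$ inverts $M$.
\end{proof}

\section{Basic sequences and unconditional structure}

The next result is due to \cite{KP} for $n=2$, to \cite{CCFG} for $n=3$ and to \cite{CGP} in general. A suitable change of variable gives both estimates at once.

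\begin{prop}\label{orlicz}
The sequence $(e_k)$ in $\Z_n$ is equivalent to the unit vector basis of $\ell_{f_n}$.
\end{prop}

\begin{proof}
For $0<s\le1$ let
$$L(s)=\sum_{j<n}\frac{\log^j(1/s)}{j!},\qquad g(s)=\frac{s}{L(s)},\qquad g(0)=0.$$
Then $g$ is an increasing homeomorphism of $[0,1]$, and $f_n(g(s))\approx s^2$. Let $a\ne0$ be a finitely supported scalar sequence; we may assume $a\geq0$. By the intermediate value theorem we can rescale $a$ so that $a=g(b)$, with $b\ge0$ and $\|b\|_2=1$. Then $\sum_if_n(a(i))\approx1$, so $\|a\|_{\ell_{f_n}}\approx1$.

It remains to see that $\|a\|\approx1$. Expanding $b^{-t}$ gives
$$a=\frac{b^{-t}}{L(b)}\,b^{1+t}=\sum_{j<n}t^j\,\frac{\log^j(1/b)}{j!\,L(b)}\,b^{1+t}.$$
The fractions in the sum take values in $[0,1]$, so $\|a\|\lesssim1$ by \eqref{power}. On the other hand,
$$n\|a\|\ge\big|[a,b^{1+t}]\big|=\Big|\sum_ia(i)b(i)^{1-t}\Big|=\sum_ia(i)b(i)L(b(i))=1.\qedhere$$
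\end{proof}

Applying $\imath_{d,n}$, we see that $(N^{n-d}e_k)$ is equivalent to the basis of $\ell_{f_d}$. The norm of $\ell_{f_{d'}}$ dominates that of $\ell_{f_d}$ when $d'\ge d$. These bases are pairwise inequivalent, because $\|e_1+\dots+e_m\|_{\ell_{f_d}}\approx\sqrt m\log^{d-1}m$ for $m\geq2$.

We now sort sequences by the powers of $N$. A similar device appears in Tarbard's work on spaces with few operators \cite{T}.

\begin{defn}
A weakly null sequence $(x_k)$ in $\Z_n$ has \emph{height} $d\in\{0,\dots,n\}$ if $\|N^dx_k\|\to0$ and, when $d\ge1$, $\liminf\|N^{d-1}x_k\|>0$.
\end{defn}

Height passes to subsequences. Every weakly null sequence has a subsequence with a height: take the least $d$ for which $\liminf\|N^dx_k\|=0$.

\begin{lemma}\label{normal}
A sequence of height $d$ has a subsequence $(x_k)$ such that
$$\|x_k-BN^{n-d}e_k\|\to0$$
for some left invertible block operator $B$. The convergence can be made as fast as we wish.
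\end{lemma}

\begin{proof}
If $d=0$, take $B=I$. Let $d\geq1$. Since $N^d$ has closed range, the distance from $x_k$ to $\ker N^d=\Ran N^{n-d}$ tends to $0$. So $x_k-N^{n-d}y_k\to0$ for some bounded sequence $(y_k)$. By a gliding hump, after passing to a subsequence there are disjoint finite sets $A_k$ with $x_k-1_{A_k}x_k\to0$. We may therefore replace $y_k$ by $1_{A_k}y_k$. Now
$$\|\Delta_0y_k\|_2\approx\|Qy_k\|=\|N^{d-1}x_k\|+o(1).$$
After dropping finitely many terms, the block operator $B$ of $(y_k)$ is left invertible by Lemma \ref{block}. To speed up the convergence, pass to a subsequence of $(y_k)$ and to its block operator.
\end{proof}

\begin{theorem}\label{types}
A sequence of height $d\ge1$ has a subsequence equivalent to the basis of $\ell_{f_d}$. Consequently, assertion $(2)$ holds.
\end{theorem}

\begin{proof}
In Lemma \ref{normal}, $(BN^{n-d}e_k)$ is equivalent to the basis of $\ell_{f_d}$, so the principle of small perturbations applies. A normalized basic sequence in a reflexive space is weakly null, and hence has a subsequence of positive height. Finally, a symmetric basic sequence is equivalent to each of its subsequences, and each of the $n$ types is realized by some $(N^{n-d}e_k)$.
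\end{proof}

A space has \emph{GL-l.u.st.} if, for some constant $K$, the inclusion of each finite dimensional subspace factors as $VU$ through a space with a $1$-unconditional basis, with $\|U\|\|V\|\le K$. Banach lattices have this property, and it passes to complemented subspaces \cite[Chapter 17]{DJT}.

Its failure for $Z_2$ is due to Johnson, Lindenstrauss and Schechtman \cite{JLS}, and a quantitative version is in \cite{GJMR}. For general $n$ see \cite{CGP,CP}. We borrow the use of random signs from that line of work and finish with an inequality for polynomials.

\begin{prop}\label{lust}
For $n>1$, the space $\Z_n$ fails GL-l.u.st.
\end{prop}

\begin{proof}
Fix an integer $q\ge2$ and put $m=q^{4n-4}$. Let $Y$ be the space of elements supported in $\{1,\dots,m\}$. Suppose that its inclusion factors as $VU$ through a space with $1$-unconditional basis $(v_\alpha)$, with $\|U\|\|V\|\le K$. For $x,y\in Y$ put $\phi_\alpha(x)=v_\alpha^*(Ux)$ and $\psi_\alpha(y)=\omega(Vv_\alpha,y)$. Then
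$$\sum_\alpha\phi_\alpha(x)\psi_\alpha(y)=\omega(x,y),\qquad\sum_\alpha|\phi_\alpha(x)\psi_\alpha(y)|\le K\|x\|\|y\|.$$
Multiply the coordinates of $x$ and of $y$ by two independent families of random signs and take expectations. The inequalities of Khintchine and Cauchy--Schwarz give
\begin{equation}\label{signs}
\sum_{\alpha,k}\big|\phi_\alpha(x(k)e_k)\,\psi_\alpha(y(k)e_k)\big|\lesssim K\|x\|\|y\|.
\end{equation}

For real $s$ define $u_{\alpha k}(s)=\phi_\alpha(q^{-st}e_k)$ and $w_{\alpha k}(s)=\psi_\alpha(q^{-st}e_k)$. These are polynomials in $s$ of degree less than $n$. Given $s\in\{0,\dots,2n-2\}$, split $\{1,\dots,m\}$ into sets $A$ of size $q^{2s}$. By \eqref{power}, $\|q^{-st}1_A\|^2\le|A|$. Apply \eqref{signs} with $x=y=q^{-st}1_A$ and sum over the sets $A$ to get
$$\sum_{\alpha,k}|u_{\alpha k}(s)w_{\alpha k}(s)|\lesssim Km.$$

Any two polynomials $u,w$ of degree less than $n$ satisfy
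$$|u(0)w(1)|\lesssim\sum_{s=0}^{2n-2}|u(s)w(s)|.$$
This follows by homogeneity and compactness, since the right side is positive when $u,w\neq0$. Therefore
$$m\,\frac{\log^{n-1}q}{(n-1)!}=\sum_{k\le m}\omega(e_k,q^{-t}e_k)=\sum_{\alpha,k}u_{\alpha k}(0)w_{\alpha k}(1)\lesssim Km .$$
No single $K$ works for all $q$.
\end{proof}

\section{Strictly singular operators on $\Z_n$}

Strictly singular operators lower the height. This is the mechanism of \cite{CGP}, and here it also yields the strict singularity of $N$, first obtained in \cite{CCK}.

\begin{theorem}\label{product}
A product of $n$ strictly singular operators on $\Z_n$ is compact. The operator $N$ is strictly singular, and $N^{n-1}$ is not compact.
\end{theorem}

\begin{proof}
Let $S$ be strictly singular, $(x_k)$ weakly null and $1\le d\le n$. We claim that $N^dx_k\to0$ implies $N^{d-1}Sx_k\to0$. If not, along a subsequence $(x_k)$ and $(Sx_k)$ have heights $d'$ and $d''$ with $1\le d'\le d\le d''$. By Theorem \ref{types}, along a further subsequence they are equivalent to the bases of $\ell_{f_{d'}}$ and $\ell_{f_{d''}}$. The second basis dominates the first, so $S$ is bounded below on the span of $(x_k)$, a contradiction.

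Since $N^n=0$, applying the claim $n$ times shows that a product of $n$ strictly singular operators sends weakly null sequences to norm null ones. By reflexivity, it is compact.

Suppose that $N$ is bounded below on an infinite dimensional subspace. Choose in it a normalized weakly null sequence $(x_k)$ with a height $d$. Then $d\ge2$, and $(Nx_k)$ has height $d-1$. By Theorem \ref{types}, the bases of $\ell_{f_d}$ and $\ell_{f_{d-1}}$ would be equivalent, which is false. Finally, $N^{n-1}$ maps onto $H$, so it is not compact.
\end{proof}

The next argument follows the familiar pattern for $Z_2$ \cite{KP,K}.

\begin{prop}\label{fix}
Let $T:\Z_n\to X$ be an operator.
\begin{enumerate}
\item[(a)] If $T|_H\in\Phi_+$, then $T\in\Phi_+$.
\item[(b)] If $T$ is not strictly singular, then $TB$ is bounded below for some left invertible block operator $B$. So $T$ is bounded below on $E=\Ran B$, a complemented copy of $\Z_n$.
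\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be an infinite dimensional subspace of $\Z_n$. As $N$ is strictly singular, there are unit vectors $y_k\in Y$ that vanish on the first $k$ coordinates and satisfy $Ny_k\to0$. This sequence has height $1$. By Lemma \ref{normal}, we may assume that $y_k-BQe_k\to0$ as fast as we wish, with $B$ a left invertible block operator.

(a) If $T\notin\Phi_+$, choose $Y$ so that $T|_Y$ is compact. Then $T$ sends the seminormalized weakly null sequence $(BQe_k)\subset H$ to a norm null one. Thus $T|_H\notin\Phi_+$.

(b) Choose $Y$ so that $T|_Y$ is bounded below. By small perturbations, $(TBQe_k)$ is equivalent to the basis of $\ell_2$, which means that $TB|_H$ is bounded below. By (a), $TB\in\Phi_+$. Hence, for some $m$, it is bounded below on the elements that vanish on the first $m$ coordinates. Delete the first $m$ blocks defining $B$.
\end{proof}

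\begin{cor}\label{test}
An operator $S\in\LL(\Z_n)$ is strictly singular if and only if $SQ$ is compact. In that case $QS$ is compact too.
\end{cor}

\begin{proof}
If $S$ is strictly singular, then $SQ$ and $QS$ are products of $n$ strictly singular operators. If it is not, then $SB$ is bounded below for some block operator $B$, and $SQB=SBQ$ is not compact.
\end{proof}

We come to the main step. For $n=2$ it is close to the $*$-representation of $\LL(Z_2)$ on a Hilbert space given in \cite{KS} (see also \cite{CuF}), and to the compactness theorems of \cite{JLS,CCFM,S}. The idea of subtracting a block operator to leave a strictly singular remainder comes from \cite{KS,K,CCGP}.

\begin{theorem}\label{central}
For every $T\in\LL(\Z_n)$, the operator $TQ-QT$ is compact.
\end{theorem}

\begin{proof}
Let $(x_k)$ be weakly null. It suffices to show that $(TQ-QT)x_k\to0$ along a subsequence. By a gliding hump we may assume that $x_k=Be_k$ for a block operator $B$.

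The operator $NTQ=(NT)N^{n-1}$ is compact by Theorem \ref{product}. So $(TQx_k)$ has a subsequence of height $0$ or $1$. Pass to a further subsequence, and replace $B$ by its block operator. Lemma \ref{normal} then provides a block operator $B'$, with $B'=0$ if the height is $0$, such that
$$\sum_k\|TQx_k-B'Qe_k\|<\infty .$$
Put $S=TB-B'$. The display says that $\sum_k\|SQe_k\|<\infty$. Hence $S|_H$ is compact, and so is $SQ$. By Corollary \ref{test}, $QS$ is compact as well. Since $B$ and $B'$ commute with $Q$,
$$(TQ-QT)x_k=(SQ-QS)e_k\longrightarrow0.\qedhere$$
\end{proof}

\section{Complemented subspaces, with applications}

As in \cite{CGP}, complementation is deduced from the Fredholm property of $T^+T$. Theorem \ref{central} reduces that property to the positivity of the inner product of $\ell_2$.

\begin{theorem}\label{compl}
If $T\in\LL(\Z_n)$ belongs to $\Phi_+$, then $T^+T$ is Fredholm. If $T$ is bounded below, it is left invertible. In particular, each subspace of $\Z_n$ isomorphic to $\Z_n$ is complemented.
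\end{theorem}

\begin{proof}
Suppose that $T^+T\notin\Phi_+$. By Proposition \ref{fix}(a), there is a normalized weakly null sequence $(h_k)$ in $H$ with $T^+Th_k\to0$. Write $h_k=Qx_k$ with $(x_k)$ bounded. Passing to a subsequence and subtracting its weak limit, which lies in $\ker Q$, we may assume that $(x_k)$ is weakly null. By Theorem \ref{central} and \eqref{omega},
\begin{align*}
\omega(T^+Th_k,x_k)&=\omega(TQx_k,Tx_k)\\
&=\omega(QTx_k,Tx_k)+o(1)=\|\Delta_0Tx_k\|_2^2+o(1).
\end{align*}
The left side tends to $0$, so $QTx_k\to0$ by \eqref{exact}. Using Theorem \ref{central} again, $Th_k=TQx_k\to0$. This contradicts $T\in\Phi_+$.

Thus $T^+T\in\Phi_+$. Its adjoint $(T^+T)^*=D(T^+T)D^{-1}$ is in $\Phi_+$ too, so $T^+T$ is Fredholm. Hence $UT=I+K$ for some operator $U$ and some $K$ of finite rank. If $T$ is bounded below, the Hahn--Banach theorem gives a finite rank operator $K'$ with $K=K'T$. Then $(U-K')T=I$.
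\end{proof}

\begin{cor}\label{factor}
If $T\in\LL(\Z_n)$ is not strictly singular, then $UTB=I$ for some $U,B\in\LL(\Z_n)$. Thus $T$ is bounded below on $E=\Ran B\simeq\Z_n$, and both $E$ and $T[E]$ are complemented.
\end{cor}

\begin{proof}
Apply Theorem \ref{compl} to the operator $TB$ of Proposition \ref{fix}(b). The projections are $BUT$ and $TBU$.
\end{proof}

Taking $T$ to be a projection, we see that each infinite dimensional complemented subspace of $\Z_n$ contains a complemented copy of $\Z_n$. Together with Proposition \ref{lust}, this gives:

\begin{cor}\label{lattice}
Let $n>1$. If $X$ is an infinite dimensional complemented subspace of $\Z_n$, or contains a complemented copy of $\Z_n$, then $X$ fails GL-l.u.st. In particular, $X$ is not isomorphic to a Banach lattice.
\end{cor}

The last two deductions of this section are standard, and essentially those of \cite{CGP}. Recall that $T$ is \emph{strictly cosingular} if $pT$ is never onto when $p$ is a surjection onto an infinite dimensional Banach space.

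\begin{theorem}\label{ideal}
The strictly singular operators form the largest proper ideal of $\LL(\Z_n)$, and they coincide with the strictly cosingular operators.
\end{theorem}

\begin{proof}
If $T$ is not strictly singular, then $UTB=I$. So $T$ lies in no proper ideal. Since $U$ and $UT$ are onto, $T$ is not strictly cosingular either.

Let $T$ be strictly singular. Then so is $T^+$, because $UT^+B=I$ would give $B^+TU^+=I$. Hence $T^*=DT^+D^{-1}$ is strictly singular. If $p$ and $pT$ are onto, then $T^*$ is bounded below on $\Ran p^*$, so $p$ has finite rank. Thus $T$ is strictly cosingular.
\end{proof}

\begin{prop}\label{auto}
Let $E,E'\subset\Z_n$ be copies of $\Z_n$ of infinite codimension. Every isomorphism of $E$ onto $E'$ extends to an automorphism of $\Z_n$.
\end{prop}

\begin{proof}
By Theorem \ref{compl}, $\Z_n=E\oplus Y=E'\oplus Y'$ for some $Y,Y'$. Being infinite dimensional and complemented, $Y$ is isomorphic to $\Z_n\oplus X$ for some $X$. Hence
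$$Y\simeq\Z_n\oplus\Z_n\oplus X\simeq\Z_n\oplus Y\simeq\Z_n .$$
Likewise $Y'\simeq\Z_n$. Extend the given map by any isomorphism of $Y$ onto $Y'$.
\end{proof}

\section{The compactness theorem without triangularity}

The case $n=2$ of the following theorem is \cite[Corollary 5.9]{CCFM}, and the upper triangular case is in \cite{CGP}. Assertion (9) is obtained by replacing $(d,n)$ with $(n,2n)$.

\begin{theorem}\label{diag}
Let $1\le d<n$, and suppose that the following diagram of operators commutes:
$$\xymatrix{
\Z_d\ar[r]^{\imath_{d,n}}\ar[d]_T&\Z_n\ar[r]^{\pi_{n,d}}\ar[d]^W&\Z_d\ar[d]^S\\
\Z_d\ar[r]^{\imath_{d,n}}&\Z_n\ar[r]^{\pi_{n,d}}&\Z_d.}$$
Then $T-S$ is strictly singular.
\end{theorem}

\begin{proof}
Write $Q_j$ for the operator $Q$ on $\Z_j$. Since $Q_n=\imath_{d,n}Q_d\pi_{n,d}$,
$$WQ_n-Q_nW=\imath_{d,n}(TQ_d-Q_dS)\pi_{n,d}.$$
The left side is compact by Theorem \ref{central}. As $\imath_{d,n}$ is an embedding and $\pi_{n,d}$ is onto, $TQ_d-Q_dS$ is compact. So is $Q_dS-SQ_d$, by the same theorem. Their sum is $(T-S)Q_d$, and Corollary \ref{test} applies.
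\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{CCC} F. Cabello S\'anchez, J.M.F. Castillo and W.H.G. Corr\^ea, \emph{Higher order derivatives of analytic families of Banach spaces}, Studia Math. 272 (2023), 245--297.

\bibitem{CCK} F. Cabello S\'anchez, J.M.F. Castillo and N.J. Kalton, \emph{Complex interpolation and twisted twisted Hilbert spaces}, Pacific J. Math. 276 (2015), 287--307.

\bibitem{CK} P.G. Casazza and N.J. Kalton, \emph{Unconditional bases and unconditional finite-dimensional decompositions in Banach spaces}, Israel J. Math. 95 (1996), 349--373.

\bibitem{CCFG} J.M.F. Castillo, W.H.G. Corr\^ea, V. Ferenczi and M. Gonz\'alez, \emph{Interpolator symmetries and new Kalton--Peck spaces}, Results Math. 79 (2024).

\bibitem{CCFM} J.M.F. Castillo, W. Cuellar, V. Ferenczi and Y. Moreno, \emph{Complex structures on twisted Hilbert spaces}, Israel J. Math. 222 (2017), 787--814.

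\bibitem{CCGP} J.M.F. Castillo, W. Cuellar, M. Gonz\'alez and R. Pino, \emph{On symplectic Banach spaces}, RACSAM 117 (2023).

\bibitem{CF} J.M.F. Castillo and V. Ferenczi, \emph{Group actions on twisted sums of Banach spaces}, arXiv:2003.09767.

\bibitem{CGP2} J.M.F. Castillo, M. Gonz\'alez and R. Pino, \emph{Operators on the Kalton--Peck space $Z_2$}, preprint, 2022.

\bibitem{CGP} J.M.F. Castillo, M. Gonz\'alez and R. Pino, \emph{The structure of Rochberg spaces}, arXiv:2305.09845.

\bibitem{CP} J.M.F. Castillo and R. Pino, \emph{The Rochberg garden}, Expo. Math. 41 (2023), 333--397.

\bibitem{CuF} W. Cuellar Carrera and V. Ferenczi, \emph{On complex structures and uniqueness of algebra norms in Banach spaces}, arXiv:2602.05045.

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely summing operators}, Cambridge Univ. Press, 1995.

\bibitem{GJMR} Y. Gordon, M. Junge, M. Meyer and S. Reisner, \emph{The GL-l.u.st.\ constant and asymmetry of the Kalton--Peck twisted sum in finite dimensions}, arXiv:1007.4692.

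\bibitem{JLS} W.B. Johnson, J. Lindenstrauss and G. Schechtman, \emph{On the relation between several notions of unconditional structure}, Israel J. Math. 37 (1980), 120--129.

\bibitem{K} N.J. Kalton, \emph{The space $Z_2$ viewed as a symplectic Banach space}, Proceedings of Research Workshop on Banach Space Theory (Iowa City, 1981), Univ. of Iowa, 1982, 97--111.

\bibitem{KP} N.J. Kalton and N.T. Peck, \emph{Twisted sums of sequence spaces and the three space problem}, Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem{KS} N.J. Kalton and R.C. Swanson, \emph{A symplectic Banach space with no Lagrangian subspaces}, Trans. Amer. Math. Soc. 273 (1982), 385--392.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{R} R. Rochberg, \emph{Higher order estimates in complex interpolation theory}, Pacific J. Math. 174 (1996), 247--267.

\bibitem{S} J. Su\'arez de la Fuente, \emph{Exactly three linear structures in a uniform homeomorphism class}, arXiv:2612.20991.

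\bibitem{T} M. Tarbard, \emph{Hereditarily indecomposable, separable $\mathcal L_\infty$ spaces with $\ell_1$ dual having few operators, but not very few operators}, arXiv:1011.4776.

\end{thebibliography}

\end{document}
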